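\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{claim}[lem]{Claim}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\ri}{\mathrm{i}}
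\newcommand{\FC}{\mathrm{FC}}
\newcommand{\core}{\mathrm{c}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\dpr}{^{\prime\prime}}

\begin{document}

\title[Type classification of extensions of free Araki--Woods factors]{A short proof of the type classification of extensions of free Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houdayer and Trom determined when a free Bogoljubov crossed product of a free Araki--Woods factor is a factor, computed its $\rT$ invariant and its type, and showed that its bicentralizer is trivial in the type ${\rm III_1}$ case. We derive the whole theorem from one elementary inequality on the full Fock space. The proof uses neither ultraproducts nor deformation/rigidity theory, and it does not assume the factoriality or the type classification of free Araki--Woods algebras.
\end{abstract}

\maketitle

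\section{Introduction and statement of the main results}

Shlyakhtenko's construction \cite{Sh96} turns an orthogonal representation $U : \R \curvearrowright H_\R$ into a von Neumann algebra $N = \Gamma(H_\R, U)\dpr$, the {\em free Araki--Woods} algebra of $U$. An orthogonal representation $\pi : G \curvearrowright H_\R$ commuting with $U$ makes $G$ act on $N$ by {\em free Bogoljubov} automorphisms. Houdayer--Trom \cite{HT18} studied the resulting {\em extension} $M = \Gamma(U, \pi)\dpr = N \rtimes G$.

This paper gives a short proof of their classification theorem \cite[Theorem A]{HT18} in full generality. Their results on fullness, absorption and strong solidity are not considered here. Throughout, $H_\R$ is a separable real Hilbert space with $\dim H_\R \geq 2$, $U$ is strongly continuous, and $G$ is an arbitrary countable group.

\subsection*{Factoriality and Connes' type classification}

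Write $\cZ(G)$ for the center of $G$ and $\FC(G)$ for the normal subgroup of elements having finitely many conjugates.

\begin{letterthm}[Houdayer--Trom]\label{thm-type}
The extension $M = \Gamma(U, \pi)\dpr$ has the following properties.
\begin{itemize}
\item [$(\rm i)$] It is a factor exactly when the restriction of $\pi$ to $\FC(G)$ is faithful.
\item [$(\rm ii)$] If it is a factor, then $\rT(M) = \{t \in \R \mid U_t \in \pi(\cZ(G))\}$.
\item [$(\rm iii)$] If it is a factor, then its type is
\begin{align*}
{\rm III_1} & \quad \Leftrightarrow \quad \rT(M) = \{0\}, \\
{\rm III_\lambda} & \quad \Leftrightarrow \quad \rT(M) = \tfrac{2\pi}{\log \lambda} \Z \qquad (0 < \lambda < 1), \\
{\rm III_0} & \quad \Leftrightarrow \quad \rT(M) \text{ is a proper dense subgroup of } \R, \\
{\rm II_1} & \quad \Leftrightarrow \quad \rT(M) = \R.
\end{align*}
\item [$(\rm iv)$] If it is a factor of type ${\rm III_1}$, then its bicentralizer is trivial.
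\end{itemize}
\end{letterthm}

For trivial $G$, items $(\rm i)$--$(\rm iii)$ are due to Shlyakhtenko and item $(\rm iv)$ to Houdayer \cite{Ho08}. The proof below includes this case.

The proof in \cite{HT18} first shows that Bogoljubov automorphisms are outer, using results on free products and the known classification of $N$. It then computes the type of $M$ by cases, according to the type of $N$. For item $(\rm iv)$, it exhausts $\FC(G)$ by virtually abelian groups, proves by deformation/rigidity that the corresponding extensions are semisolid, and applies \cite[Theorem 3.7]{HI15}.

Later general theorems can replace some of these steps. Marrakchi--Vaes \cite{MV22} proved that outer actions of locally compact groups on full factors are strictly outer, and Isono \cite{Is26} extended the outerness of Bogoljubov automorphisms to $q$-Araki--Woods factors. Item $(\rm iv)$ is now a special case of the solution of Connes' bicentralizer problem by Houdayer--Marrakchi \cite{HM26}, of which other proofs appear in \cite{OA26, Zh26}. We use none of these results. Our inputs are the modular data of the vacuum state and the classical facts about type ${\rm III}$ factors listed in Section \ref{section-preliminaries}.

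\subsection*{Asymptotic commutants}

All four items of Theorem \ref{thm-type} follow from one statement. Let $\psi$ be the canonical state on $M$, and let $\cA$ be the set of bounded sequences $(b_n)_n$ in $M$ such that
$$\lim_n \|b_n \psi - \psi b_n\| = 0 \quad \text{and} \quad \forall t \in \R, \quad \lim_n \|\sigma_t^\psi(b_n) - b_n\|_\infty = 0.$$

\begin{letterthm}\label{thm-commutant}
If $x \in M$ satisfies $\lim_n \|b_n x - x b_n\|_\psi = 0$ for every $(b_n)_n \in \cA$, then $x \in \cZ(\rL(G))$.
\end{letterthm}

The hypothesis holds for central elements of $M$, for unitaries implementing some $\sigma_t^\psi$, for slices of central elements of the continuous core, and for elements of the bicentralizer. These are the four items, in order.

The idea behind Theorem \ref{thm-commutant} is to test each Fourier coefficient $x_g$ against its own sequences. If $e$ is an approximate eigenvector of $U$ and $\pi_g$ {\em simultaneously}, then the modular group and the Bogoljubov automorphism of $g$ both multiply the generator $W(e)$ by a phase, up to a small error. Hence both almost fix $W(e)^*W(e)$, and the twist by $g$ drops out of the commutation relation. An inequality on the Fock space (Lemma \ref{lem-gap}) then forces $x_g$ to be a scalar.

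Several ingredients have predecessors. Lemma \ref{lem-gap} is a first letter argument in the tradition of Murray--von Neumann \cite{MvN43} and, in type ${\rm III}$, Barnett \cite{Ba95}. It concerns Shlyakhtenko's generalized circular elements, whose polar decomposition was analyzed in \cite[Section 4]{Sh96}; we reprove the little that we need. Asymptotically centralizing elements were used to compute bicentralizers of free and $q$-deformed Araki--Woods factors and of free products in \cite{Ho08, HI20, HU15}. For the link between the bicentralizer and relative commutants in the core, see \cite{Ma23}. The last step in the proof of item $(\rm iv)$ is a special case of \cite[Proposition 4.24]{AH12}, which we check directly.

{\hypersetup{linkcolor=black}
\tableofcontents}

\section{Preliminaries}\label{section-preliminaries}

\subsection{Background on type ${\rm III}$ factors}\label{subsection-background}

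In this subsection, $M$ is any von Neumann algebra with separable predual and $\psi$ is a faithful normal state, with centralizer $M_\psi$. We put $\|x\|_\psi = \psi(x^*x)^{1/2}$ and $(a \phi b)(x) = \phi(bxa)$ for $\phi \in M_\ast$. Connes' invariant $\rT(M)$ is the group of all $t \in \R$ for which $\sigma_t^\psi$ is inner. It equals $\R$ when $M$ is semifinite.

The {\em continuous core} $\core(M) \subset M \ovt \mathbf B(\rL^2(\R))$ is generated by the translations $1 \otimes \lambda_t$ and by the functions $\iota(x) : s \mapsto \sigma^\psi_{-s}(x)$, for $x \in M$. The dual action is $\theta_\gamma = \Ad(1 \otimes \chi_\gamma)$, where $\chi_\gamma(s) = \exp(-\ri \gamma s)$ acts by multiplication. Put
$$\Lambda(M) = \{\gamma \in \R \mid \theta_\gamma(z) = z \text{ for all } z \in \cZ(\core(M))\}.$$
The {\em bicentralizer} $\rB(M, \psi)$ consists of the $x \in M$ such that $\|b_n x - x b_n\|_\psi \to 0$ for every bounded sequence $(b_n)_n$ in $M$ with $\|b_n \psi - \psi b_n\| \to 0$. We use three classical facts.

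\begin{itemize}
\item [(F1)] A factor $M$ is of type ${\rm III_1}$ if and only if $\Lambda(M) = \R$, and of type ${\rm III_\lambda}$, $0 < \lambda < 1$, if and only if $\Lambda(M) = (\log \lambda)\Z$. It is semifinite or of type ${\rm III_0}$ if and only if $\Lambda(M) = \{0\}$. See \cite{Co72} and \cite[Chapter XII]{Ta03}.

\item [(F2)] If $M$ is a type ${\rm III_1}$ factor and $\phi_1, \phi_2 \in M_\ast$ are positive with $\phi_1(1) = \phi_2(1)$, there are unitaries $w_n \in M$ with $\|w_n \phi_1 w_n^* - \phi_2\| \to 0$ \cite{CS78}.

\item [(F3)] The set $\rB(M, \psi)$ is a von Neumann subalgebra of $M$. For a type ${\rm III_1}$ factor, whether it equals $\C 1$ does not depend on $\psi$ \cite[Section 1]{Ha85}.
\end{itemize}

\subsection{Extensions of free Araki--Woods factors}

Let $H$ be the complexification of $H_\R$, with conjugation $I$ and inner product linear in the first variable. Orthogonal operators are extended to unitaries on $H$, and we write $U_t = A^{\ri t}$. On the Fock space $\cF = \C\Omega \oplus \bigoplus_{k \geq 1} H^{\otimes k}$, the creation operators $\ell(\xi)\zeta = \xi \otimes \zeta$ and $r(\xi) \zeta = \zeta \otimes \xi$ satisfy
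\begin{equation}\label{eq-left-right}
[\ell(\xi), r(\eta)] = 0 \quad \text{and} \quad [\ell(\xi)^*, r(\eta)] = [r(\xi)^*, \ell(\eta)] = \langle \eta, \xi \rangle P_\Omega,
\end{equation}
where $P_\Omega$ is the projection onto $\C\Omega$. The algebra $N$ is generated by the operators
$$W(\xi) = \ell(\xi) + \ell(I A^{-1/2} \xi)^*, \quad \xi \in \dom(A^{-1/2}).$$
For $V \in \cO(H_\R)$ commuting with $U$, put $\alpha_V = \Ad(\bigoplus_{k \geq 0} V^{\otimes k})$. Then $\alpha_V(\ell(\xi)) = \ell(V\xi)$ and $\alpha_V(W(\xi)) = W(V\xi)$. By \cite[Section 2]{Sh96}, $\Omega$ is cyclic and separating for $N$, and the modular data of $\varphi = \langle \, \cdot \, \Omega, \Omega\rangle$ are
$$J(\xi_1 \otimes \cdots \otimes \xi_k) = I\xi_k \otimes \cdots \otimes I\xi_1 \quad \text{and} \quad \sigma_t^\varphi = \alpha_{U_{-t}}.$$
In particular, $J\ell(\xi)J = r(I\xi)$. The opposite sign convention for $t$ leads to the same Theorem \ref{thm-type}.

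The crossed product $M = N \rtimes G$ is generated by $N$ and by unitaries $u_g$ implementing $\alpha_{\pi_g}$. Let $\rE : M \to N$ be the canonical expectation and $\psi = \varphi \circ \rE$. Then $\sigma^\psi$ extends $\sigma^\varphi$, and $\rL(G) = \{u_g \mid g \in G\}\dpr \subset M_\psi$. An element $x \in M$ is determined by its Fourier coefficients $x_g = \rE(x u_g^*)$, and $\|x\|_\psi^2 = \sum_g \|x_g\|_\varphi^2$. It belongs to $\rL(G)$ exactly when all the $x_g$ are scalars. If $x \in \cZ(\rL(G))$, then $g \mapsto x_g$ is a square summable class function, so it vanishes outside $\FC(G)$.

\section{Asymptotic commutants}

For a unit vector $e \in H$ and $\mu > 0$, define operators on $\cF$ by
$$c_\mu(e) = \ell(e) + \mu \, \ell(Ie)^* \quad \text{and} \quad a_\mu(e) = c_\mu(e)^* c_\mu(e).$$
The map $a_\mu$ is Lipschitz for the operator norm, and $a_\mu(ze) = a_\mu(e)$ for $z \in \T$. The vector $a_\mu(e)\Omega = \Omega + \mu \, Ie \otimes e$ is fixed by $J$, so
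\begin{equation}\label{eq-vacuum}
(a_\mu(e) - J a_\mu(e) J)\Omega = 0.
\end{equation}
Call an orthonormal pair $(e_1, e_2)$ in $H$ {\em $\mu$-admissible} if $Ie_1 = e_2$, or if $\mu = 1$ and $e_1, e_2 \in H_\R$.

\begin{lem}\label{lem-gap}
Let $0 < \mu_1 \leq 1$ and put $\mu_2 = \mu_1^{-1}$. There is $\kappa > 0$ such that for every $\mu_1$-admissible pair $(e_1, e_2)$, the operators $a_j = a_{\mu_j}(e_j)$ satisfy
$$\forall \zeta \in \cF, \quad \|\zeta - P_\Omega \zeta\| \leq \kappa \sum_{j = 1}^2 \|(a_j - J a_j J)\zeta\|.$$
\end{lem}

\begin{proof}
Let $S$ be the unilateral shift on $\ell^2(\N)$, and let $\nu_j$ be the spectral measure of $X_j = (1 + \mu_j S)(1 + \mu_j S^*)$ at the first basis vector $\delta_0$. Since $\delta_0$ is not an eigenvector of $X_2$, the measure $\nu_2$ is not a point mass.

The measure $\nu_1$ has no atom at all. Indeed, if $X_1 \eta = t \eta$, then $\eta' = (1 + \mu_1 S^*)\eta$ satisfies $(1 + \mu_1^2 + \mu_1(S + S^*))\eta' = t \eta'$. The semicircular operator $S + S^*$ has no eigenvalue, so $\eta' = 0$. This means that $\eta_{k + 1} = -\eta_k/\mu_1$ for all $k$, and $\mu_1 \leq 1$ forces $\eta = 0$.

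As $\varepsilon \to 0$, the number $m_j = \sup_{s} \nu_j([s - \varepsilon, s + \varepsilon])$ decreases to $\sup_s \nu_j(\{s\})$, by compactness. We may therefore fix $\varepsilon > 0$, depending only on $\mu_1$, such that $m_1^{1/2} + m_2^{1/2} < 1$. Let $Q_j$ be the projection onto $\cK_j = (H \ominus \C Ie_j) \otimes \cF$, the closed span of the nonempty words whose first letter is orthogonal to $Ie_j$.

\begin{claim}\label{claim-first-letter}
For all $\zeta \in \cF$, we have $\|Q_j \zeta\| \leq m_j^{1/2} \|\zeta\| + \varepsilon^{-1} \|(a_j - Ja_jJ)\zeta\|$.
\end{claim}

Drop the index $j$, and put $f = Ie$, $c = c_\mu(e)$ and $a' = JaJ$. Either $f \perp e$, or $f = e$ and $\mu = 1$. By \eqref{eq-left-right}, we have $[c, JcJ] = 0$ and $[c^*, JcJ] = (1 - \mu^2)\langle f, e\rangle P_\Omega = 0$. Hence $a$ and $a'$ commute. With the isometries $v = \ell(f)\ell(e)$ and $w = r(e) r(f)$, they read
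$$a = 1 + \mu(v + v^*) + \mu^2 \ell(f)\ell(f)^*, \qquad a' = 1 + \mu(w + w^*) + \mu^2 r(e) r(e)^*.$$

Since $\ell(f)^*$ vanishes on $\cK$, the spaces $v^k \cK$, $k \geq 0$, are pairwise orthogonal. On their sum $\ell^2(\N) \otimes \cK$, the operators $v$, $v^*$ and $\ell(f)\ell(f)^*$ act as $S$, $S^*$ and $SS^*$. So $a$ acts there as $X \otimes 1$, and $Q a^k Q = (\int t^k \, {\rm d}\nu(t)) \, Q$ for all $k \geq 0$.

Next, $a' \cK \subset \cK$. Indeed, $w$, $w^*$ and $r(e)r(e)^*$ either kill a word or keep its first letter $\xi \perp f$, except possibly in the two cases
$$w^*(\xi \otimes \xi') = \langle \xi, f \rangle \langle \xi', e\rangle \Omega \quad \text{and} \quad r(e)r(e)^*\xi = \langle \xi, e\rangle e.$$
The first vector is zero. The second is zero if $e = f$, and lies in $\cK$ if $e \perp f$.

Consequently, for $\eta \in \cK$ and $k, l \geq 0$,
$$\langle a^k (a')^l \eta, \eta\rangle = \Big(\int t^k \, {\rm d}\nu(t)\Big) \langle (a')^l \eta, \eta \rangle.$$
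Thus the joint spectral measure of $(a, a')$ at $\eta$ is the product of $\nu$ with a measure of total mass $\|\eta\|^2$. By Fubini's theorem, the spectral projection $P = \mathbf 1_{[-\varepsilon, \varepsilon]}(a - a')$ satisfies $\|P\eta\|^2 \leq m \|\eta\|^2$. Hence $\|QP\|_\infty = \|PQ\|_\infty \leq m^{1/2}$. Since $\|(1 - P)\zeta\| \leq \varepsilon^{-1}\|(a - a')\zeta\|$, the claim follows.

To prove the lemma, we may assume by \eqref{eq-vacuum} that $\zeta \perp \Omega$. Since $Ie_1 \perp Ie_2$, we then have $\|\zeta\| \leq \|Q_1 \zeta\| + \|Q_2 \zeta\|$. Claim \ref{claim-first-letter} gives the result with $\kappa = \varepsilon^{-1}(1 - m_1^{1/2} - m_2^{1/2})^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-commutant}]
For every $h \in G$, the constant sequence $u_h$ lies in $\cA$, so $x$ commutes with $\rL(G)$. It remains to fix $g \in G$ and show that $x_g \in \C 1$. Put $V = \pi_g$.

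We first choose $\mu_1 = \mu_2^{-1} \in (0, 1]$ and $\mu_1$-admissible pairs $(e_{1, n}, e_{2, n})$ of approximate joint eigenvectors of $A$ and $V$. Let $\mathsf P$ be the joint spectral measure of $(A, V)$ on the group $\R_+^* \times \T$. The antilinear map $I$ commutes with $A^{\ri t}$ and $V$, so $I \mathsf P(B) I = \mathsf P(B^{-1})$ for every Borel set $B$.
\begin{itemize}
\item Suppose that some point $(\lambda, z)$ of the support of $\mathsf P$ differs from its inverse. By symmetry we may take $\lambda \geq 1$, and we put $\mu_1 = \lambda^{-1/2}$. Choose compact neighborhoods $B_n$ shrinking to $(\lambda, z)$ with $B_n \cap B_n^{-1} = \emptyset$. Take unit vectors $e_{1, n} \in \mathsf P(B_n)H$, and put $e_{2, n} = Ie_{1, n} \in \mathsf P(B_n^{-1})H$.
\item Otherwise, $A = 1$ and $V^2 = 1$. Put $\mu_1 = 1$, and take for $(e_{1, n}, e_{2, n})$ a fixed orthonormal pair of eigenvectors of $V$ in $H_\R$. This is possible because $\dim H_\R \geq 2$.
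\end{itemize}

Fix $j \in \{1, 2\}$ and write $e_n = e_{j, n}$. By construction, $\|A^{-1/2} e_n - \mu_j e_n\| \to 0$, and for every $O \in \{V\} \cup U(\R)$ there is $z_O \in \T$ with $\|Oe_n - z_O e_n\| \to 0$. Put
$$a_n = a_{\mu_j}(e_n) \quad \text{and} \quad b_n = W(e_n)^* W(e_n) \in N.$$
The first convergence gives $\|b_n - a_n\|_\infty \to 0$; in particular, $(b_n)_n$ is bounded. Since $\alpha_O(a_n) - a_n = a_{\mu_j}(Oe_n) - a_{\mu_j}(z_O e_n)$, the second one gives
\begin{equation}\label{eq-invariant}
\forall O \in \{V\} \cup U(\R), \quad \|\alpha_O(b_n) - b_n\|_\infty \to 0.
\end{equation}
By \eqref{eq-vacuum}, the self-adjoint operators $d_n = b_n - Jb_nJ$ satisfy $\|d_n \Omega\| \to 0$. As $Jb_nJ \in N'$, we have for every $y \in M$
$$|\psi([y, b_n])| = |\langle [\rE(y), d_n]\Omega, \Omega\rangle| \leq 2 \|y\|_\infty \|d_n \Omega\|.$$
Together with \eqref{eq-invariant}, this shows that $(b_n)_n \in \cA$.

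The Fourier coefficient of $[b_n, x]$ at $g$ is $b_n x_g - x_g \alpha_V(b_n)$. So the hypothesis on $x$ and \eqref{eq-invariant} yield $\|[b_n, x_g]\Omega\| \to 0$, whence
$$d_n x_g \Omega = [b_n, x_g]\Omega + x_g d_n \Omega \to 0.$$
Therefore $(a_n - Ja_nJ)x_g\Omega \to 0$, for both values of $j$. Lemma \ref{lem-gap} gives $x_g \Omega \in \C\Omega$, that is, $x_g \in \C 1$.
\end{proof}

\section{Factoriality and Connes' type classification}

\begin{proof}[Proof of Theorem \ref{thm-type}]
The first two items come from the following claim.

\begin{claim}\label{claim-intertwiner}
Suppose that $t \in \R$ and $x \in M$ satisfy $yx = x\sigma_t^\psi(y)$ for all $y \in M$. Then $x \in \cZ(\rL(G))$, and $x_g = 0$ unless $g \in \FC(G)$ and $\pi_g = U_t$.
\end{claim}

For $(b_n)_n \in \cA$, we have $[b_n, x] = x(\sigma_t^\psi(b_n) - b_n) \to 0$ in norm. By Theorem \ref{thm-commutant}, $x \in \cZ(\rL(G))$, so the $x_g$ are scalars that vanish outside $\FC(G)$. Comparing Fourier coefficients in $W(\xi)x = xW(U_{-t}\xi)$ gives $x_g \xi = x_g \pi_g U_{-t}\xi$ for all $\xi \in \dom(A^{-1/2})$. This proves the claim.

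\medskip

$(\rm i)$ If $\pi$ is faithful on $\FC(G)$, then Claim \ref{claim-intertwiner} with $t = 0$ gives $\cZ(M) = \C 1$. Otherwise, $\ker \pi$ contains a nontrivial finite conjugacy class $C$, and $\sum_{g \in C} u_g$ is central and not a scalar.

From now on, $M$ is a factor. Then
\begin{equation}\label{eq-central}
g \in \FC(G) \ \text{ and } \ \pi_g \in U(\R) \quad \Longrightarrow \quad g \in \cZ(G),
\end{equation}
because all conjugates of such a $g$ lie in $\FC(G)$ and have the same image under $\pi$.

\medskip

$(\rm ii)$ If $U_t = \pi_g$ with $g \in \cZ(G)$, then $\sigma_t^\psi$ and $\Ad(u_g^*)$ agree on $N$ and on $\rL(G)$, so $t \in \rT(M)$. Conversely, suppose that $\sigma_t^\psi = \Ad(x^*)$ for a unitary $x \in M$, and pick $g$ with $x_g \neq 0$. Claim \ref{claim-intertwiner} and \eqref{eq-central} give $U_t = \pi_g$ and $g \in \cZ(G)$.

\medskip

$(\rm iii)$ We treat all types together by showing that
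\begin{equation}\label{eq-duality}
\Lambda(M) = \rT(M)^\perp := \{\gamma \in \R \mid \chi_\gamma(t) = 1 \text{ for all } t \in \rT(M)\}.
\end{equation}
For $t \in \rT(M)$, choose $g \in \cZ(G)$ with $\pi_g = U_t$. The unitary $u_g \otimes \lambda_t$ is central in $\core(M)$, and $\theta_\gamma$ multiplies it by $\chi_\gamma(t)$. Hence $\Lambda(M) \subset \rT(M)^\perp$.

For the other inclusion, let $\gamma \in \rT(M)^\perp$ and $z \in \cZ(\core(M))$. If $(b_n)_n \in \cA$, then $\iota(b_n) - b_n \otimes 1 \to 0$ strongly by dominated convergence, so $[b_n \otimes 1, z] \to 0$ strongly. Thus Theorem \ref{thm-commutant} applies to every slice $(\id \otimes \langle \, \cdot \, h, k\rangle)(z)$, with $h, k \in \rL^2(\R)$, and places it in $\cZ(\rL(G))$. It follows that the Fourier coefficients of $z$ have the form
$$(\rE \otimes \id)(z (u_g^* \otimes 1)) = 1 \otimes y_g, \quad y_g \in \mathbf B(\rL^2(\R)),$$
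with $y_g = 0$ outside $\FC(G)$. These coefficients determine $z$. To obtain $\theta_\gamma(z) = z$, it is therefore enough to show that $\chi_\gamma$ commutes with each nonzero $y_g$.

Fix such a $g$. Since $z$ commutes with $\iota(W(\xi))$, we have
$$\iota(W(\xi)) (1 \otimes y_g) = (1 \otimes y_g) \, \iota(W(\pi_g \xi)).$$
Here $\iota(W(\xi))$ is the function $s \mapsto W(U_s \xi)$. Applying $\langle \, \cdot \, \Omega, \eta \rangle \otimes \id$ with $\eta \in H$, we find that $F(O) = \langle O\xi, \eta\rangle$ satisfies
\begin{equation}\label{eq-borel}
F(U_\bullet) \, y_g = y_g \, F(U_\bullet \pi_g),
\end{equation}
where $F(U_\bullet)$ and $F(U_\bullet \pi_g)$ denote multiplication by $s \mapsto F(U_s)$ and $s \mapsto F(U_s \pi_g)$. By density, this holds for all $\xi, \eta \in H$.

The bounded Borel functions $F$ on $\cO(H_\R)$ satisfying \eqref{eq-borel} form a unital algebra that is closed under bounded pointwise limits of sequences. It contains the real coefficient functions, and these generate the Borel $\sigma$-algebra of $\cO(H_\R)$ for the weak operator topology. By the monotone class theorem, \eqref{eq-borel} holds for every bounded Borel function $F$.

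Now set $F(U_s) = \chi_\gamma(s)$, and $F = 0$ outside $U(\R)$. This is well defined because $\ker U \subset \rT(M)$. It is Borel because the preimage of a closed subset of $\T$ is $\sigma$-compact. Since $U(\R)$ is a group, we have $F(U_s \pi_g) = \chi_\gamma(s) F(\pi_g)$, and \eqref{eq-borel} becomes
$$\chi_\gamma \, y_g = F(\pi_g) \, y_g \, \chi_\gamma.$$
As $y_g \neq 0$, we get $F(\pi_g) \neq 0$, so $\pi_g = U_t$ for some $t \in \R$. By \eqref{eq-central} and item $(\rm ii)$, $t \in \rT(M)$. Hence $F(\pi_g) = \chi_\gamma(t) = 1$, and \eqref{eq-duality} is proved.

By \eqref{eq-duality}, the closure of $\rT(M)$ is the annihilator of $\Lambda(M)$. So (F1) gives the equivalences for types ${\rm III_1}$ and ${\rm III_\lambda}$. It also shows that $\rT(M)$ is dense exactly when $M$ is semifinite or of type ${\rm III_0}$. If $M$ is semifinite, then $\rT(M) = \R$. If $\rT(M) = \R$, then by item $(\rm ii)$ the connected metrizable space $U(\R)$ is countable, so $U$ is trivial. In that case $\psi$ is a trace on the infinite dimensional factor $M$, which is therefore of type ${\rm II_1}$. This gives the last two equivalences.

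\medskip

$(\rm iv)$ Theorem \ref{thm-commutant} gives $\rB(M, \psi) \subset \rL(G) \subset M_\psi$. By (F3), it suffices to show that a projection $p \in \rB(M, \psi)$ with $\beta = \psi(p) \leq 1/2$ is zero. Put $q = 1 - p$. Since $p \in M_\psi$, the functionals
$$\phi = p\psi + \frac{1 - 2\beta}{1 - \beta} \, q\psi \quad \text{and} \quad q\psi$$
are positive, and both have mass $1 - \beta$. By (F2), there are unitaries $w_n \in M$ with $\|w_n \phi w_n^* - q\psi\| \to 0$. The contractions $b_n = q w_n p$ satisfy
$$b_n \psi - \psi b_n = q (w_n \phi - q\psi w_n) p \to 0.$$
Since $p \in \rB(M, \psi)$ and $b_n = b_n p - p b_n$, it follows that $\|b_n\|_\psi \to 0$. On the other hand, $p\psi \leq \phi$ gives
$$\|b_n\|_\psi^2 = \beta - (p\psi)(w_n^* p w_n) \geq \beta - \phi(w_n^* p w_n) \to \beta - (q\psi)(p) = \beta.$$
Thus $\beta = 0$ and $p = 0$.
\end{proof}

\end{document}
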